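\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\Kmb}{\mathcal{K}^{-,\mathrm{b}}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
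\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label={\normalfont(\arabic*)},leftmargin=*,topsep=0pt,itemsep=0pt}

\title[Singularity categories of corners of deformed preprojective algebras]{Singularity categories of corners of deformed preprojective algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Bbbk$ be any field, let $Q$ be a connected non-Dynkin quiver, and let $e$ be a nonzero sum of vertex idempotents in a deformed preprojective algebra $\Pi^\lambda(Q)$. We determine the singularity category of $e\Pi^\lambda(Q)e$. Its idempotent completion is a direct sum of singularity categories of Kleinian singularities, one for each component of a root system cut out by $\lambda$, and the category itself is singled out by explicit congruences. This extends a theorem of Crawford, which treats an extending vertex of an extended Dynkin quiver in characteristic zero. In bad characteristic the summands need not correspond to subgraphs, and the Krull-Schmidt property can fail. We also prove a characteristic-free local structure theorem for deformed preprojective algebras.
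\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a field $\Bbbk$, on which we place no restrictions. For a Dynkin quiver $Q$, with extended Dynkin quiver $\widetilde{Q}$ and extending vertex $0$, put
\[
R_Q \coloneqq e_0\Pi(\widetilde{Q})e_0,
\]
where $\Pi(\widetilde{Q})$ is the preprojective algebra. If $\Bbbk$ is algebraically closed of characteristic zero, then $R_Q$ is the coordinate ring of the Kleinian singularity of type $Q$ \cite[Theorem 0.1]{cbh}. We use the same name over every field; see \cite{schedler} for a study of these rings over $\ZZ$. Replacing $\Pi(\widetilde{Q})$ by a deformed preprojective algebra gives the deformations $\OO^\lambda(\widetilde{Q}) = e_0\Pi^\lambda(\widetilde{Q})e_0$ of Crawley-Boevey and Holland, most of which are noncommutative.

The singularities of a noncommutative ring can be measured by its singularity category $\Dsg$, in the sense of Buchweitz \cite{buch}. Over an algebraically closed field of characteristic zero, Crawford \cite[Theorem 1.1]{crawford} obtained a triangle equivalence
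\begin{equation}\label{crawfordequiv}
\Dsg(\OO^\lambda(\widetilde{Q})) \simeq \bigoplus_{i=1}^r \Dsg(R_{Q^{(i)}}),
\end{equation}
where the $Q^{(i)}$ are the components of a full subquiver of $Q$ depending on $\lambda$. Kalck and Yang \cite[Theorem 9.4]{ky} reproved this, under the same hypotheses, using dg algebras. For $\lambda = 0$ there are related results of Amiot, Iyama and Reiten \cite{air} and, for larger idempotents in the complete local setting, of Kalck, Iyama, Wemyss and Yang \cite{kiwy}.

Both proofs of \eqref{crawfordequiv} work with weights that are dominant on $Q$, a notion which requires an ordering of the additive group of $\Bbbk$. In small characteristic there is a further difficulty, namely that a Dynkin diagram no longer determines a singularity category. Takashima \cite{takashima} has recently shown that non-isomorphic rational double points with the same diagram, which exist in characteristics $2$, $3$ and $5$, have inequivalent singularity categories. Thus it is not enough to find the right diagram.

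In this paper we treat all fields, all connected non-Dynkin quivers and all nonempty sets of vertices. Let $Q$ now be a connected non-Dynkin quiver, let $\varnothing \neq J \subseteq Q_0$, let $\lambda \in \Bbbk^{Q_0}$, and set
\[
e = \sum_{j \in J} e_j, \qquad \OO^\lambda_J(Q) \coloneqq e\Pi^\lambda(Q)e.
\]
Delete the vertices in $J$ from $Q$, and let $\Delta$ be the union of those remaining components which are Dynkin. Let $\Phi \subseteq \ZZ^{\Delta_0}$ be its root system, and consider the subsystem
\[
\Phi_\lambda \coloneqq \{\alpha \in \Phi \mid \lambda \cdot \alpha = 0 \text{ in } \Bbbk\}.
\]
Write $I_\lambda$ for the base of $\Phi_\lambda$ consisting of positive roots, and $Q_\lambda = Q^{(1)} \sqcup \dots \sqcup Q^{(r)}$ for any orientation of its Dynkin diagram, split into connected components. The category $\bigoplus_i \Dsg(R_{Q^{(i)}})$ is Krull-Schmidt, with one indecomposable object $U_\beta$ for each vertex $\beta \in I_\lambda$ of $Q_\lambda$ (Corollary \ref{kleinian}). The following is our main theorem; the singularity category of a ring which need not be noetherian is recalled in Definition \ref{dsgdef}.

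\begin{thm}[Theorem \ref{embedding}, Theorem \ref{image}]\label{introthm}
There is a fully faithful triangle functor
\[
\Psi : \Dsg(\OO^\lambda_J(Q)) \longrightarrow \bigoplus_{i=1}^r \Dsg(R_{Q^{(i)}})
\]
which identifies its target with the idempotent completion of its source. An object $\bigoplus_{\beta \in I_\lambda} U_\beta^{m_\beta}$ lies in the essential image of $\Psi$ if and only if there exists $\theta \in \ZZ^{\Delta_0}$ with $m_\beta = \theta \cdot \beta$ for all $\beta \in I_\lambda$.
\end{thm}

A subsystem of $\Phi$ is \emph{parabolic} if it is conjugate under the Weyl group to the root system of a full subquiver. The \emph{bad} primes are $2$ in type $\mathbb{D}$, $2$ and $3$ in types $\mathbb{E}_6$ and $\mathbb{E}_7$, and $2$, $3$ and $5$ in type $\mathbb{E}_8$; there are none in type $\mathbb{A}$. We call the characteristic of $\Bbbk$ \emph{good} for $\Delta$ if it is not a bad prime for any component, so that zero is always good.

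\begin{cor}[Corollary \ref{goodbad}]
The functor $\Psi$ is an equivalence if and only if $\Dsg(\OO^\lambda_J(Q))$ is Krull-Schmidt, if and only if $\Phi_\lambda$ is parabolic. This happens for every weight $\lambda$ if and only if the characteristic of $\Bbbk$ is good for $\Delta$.
\end{cor}

Taking $Q$ extended Dynkin and $J = \{0\}$, we recover \eqref{crawfordequiv} and find exactly the fields over which it holds for all weights. In the remaining characteristics, Theorem \ref{introthm} says what replaces it. For instance, in characteristic $2$ there is a deformation of the $\mathbb{E}_8$ singularity for which $Q_\lambda$ consists of eight copies of $\mathbb{A}_1$. Its singularity category consists of the objects whose multiplicities reduce modulo $2$ to a word of the extended Hamming code (Example \ref{hamming}). In the commutative setting, it is well known that singularity categories need not be idempotent complete; see \cite{orlov}.

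The key to Theorem \ref{introthm} is the following statement, which concerns arbitrary quivers.

\begin{thm}[Theorem \ref{local}, Corollary \ref{morita}]\label{introlocal}
Over any field, the completion of a deformed preprojective algebra at a finite set of finite-dimensional absolutely simple modules is Morita equivalent to a completed undeformed preprojective algebra. In particular, $\Pi^\lambda(\Delta)$ is Morita equivalent to $\Pi(Q_\lambda)$.
\end{thm}

In characteristic zero, results of this kind are known for quiver varieties \cite{cbnormal} and for $2$-Calabi-Yau algebras in general \cite{bgv,ks}, and the final assertion goes back to \cite[\S 7]{cbh}. Over an arbitrary field, the rigid simple modules and the extensions between them are described by Crawley-Boevey and Kimura \cite{cbk}. Our contribution is to determine the relations. This is not automatic in bad characteristic: by a theorem of Kaplan \cite{kaplan}, the multiplicative preprojective algebra of a Dynkin quiver is then not isomorphic to the additive one.

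The proofs run along the following lines. Near a semisimple module, the defining relation of $\Pi^\lambda$ becomes a matrix of noncommutative power series. Most of its entries serve only to eliminate variables, and what is left is its trace. The weight does not contribute to this trace, which is therefore a sum of commutators, and such a sum can be put in normal form without dividing by any integer. This proves Theorem \ref{introlocal}. We then lift the Morita equivalence to dg algebras, and pass to singularity categories by adapting the method of \cite{ky} to rings that need not be noetherian. The image of $\Psi$ is found by a calculation in Grothendieck groups.

\subsection{Organisation of the paper}
Section \ref{prelim} fixes notation and collects the results that we quote. Theorem \ref{introlocal} is proved in Section \ref{localsec}, and the functor $\Psi$ is constructed in Section \ref{trisec}. Section \ref{imagesec} determines its image and gives examples. One step in that section requires a separate geometric argument for wild quivers, which occupies the appendix.

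\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Modules are right modules, functors are $\Bbbk$-linear, and $(-)^*$ is the vector space dual. We write $\proj R$ for the category of finitely generated projective $R$-modules, $\add X$ for the category of summands of finite direct sums of copies of $X$, and $\thick X$ for the thick subcategory generated by $X$. For a dg algebra $\Gamma$ with derived category $\DD(\Gamma)$, we put $\per \Gamma = \thick \Gamma$ and $\Ext^n_\Gamma(X,Y) = \Hom_{\DD(\Gamma)}(X,Y[n])$. The subcategory $\Dfd(\Gamma)$ consists of the objects with finite-dimensional total cohomology.

Quivers are finite and may have loops. An arrow $a$ goes from $t(a)$ to $h(a)$, and paths are composed from left to right. The double $\ov{Q}$ has an additional reverse arrow $\ov{a}$ for each $a \in Q_1$. The coordinate vectors of $\ZZ^{Q_0}$ are denoted $\varepsilon_i$, and
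\[
(\alpha,\beta) \coloneqq 2\,\alpha \cdot \beta - \sum_{a \in \ov{Q}_1} \alpha_{t(a)}\beta_{h(a)}.
\]

\subsection{Definitions and basic results}

\begin{defn}\label{dsgdef}
For a ring $R$, let $\Kmb(\proj R)$ be the homotopy category of right bounded complexes over $\proj R$ with bounded cohomology. The \emph{singularity category} of $R$ is the Verdier quotient $\Dsg(R) \coloneqq \Kmb(\proj R)/\Kb(\proj R)$.
\end{defn}

When $R$ is noetherian, $\Kmb(\proj R)$ is the bounded derived category of finitely generated modules, so this is the usual definition.

A strictly full triangulated subcategory $\mathcal{A}$ of $\mathcal{T}$ is \emph{dense} if every object of $\mathcal{T}$ is a summand of an object of $\mathcal{A}$. A dense subcategory in which idempotents split is the whole of $\mathcal{T}$.

\begin{thm}[{\cite[Theorem 2.1]{thomason}}]\label{thomason}
Let $\mathcal{A}$ be a dense subcategory of an essentially small triangulated category $\mathcal{T}$. An object of $\mathcal{T}$ lies in $\mathcal{A}$ if and only if its class lies in the image of $K_0(\mathcal{A}) \to K_0(\mathcal{T})$.
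\end{thm}

Let $\Gamma$ be a \emph{non-positive} dg algebra, meaning that $\Gamma^n = 0$ for $n > 0$, and put $B = H^0(\Gamma)$. We use the following standard facts.
\begin{enumerate}[label={\normalfont(D\arabic*)}]
\item The category $\DD(\Gamma)$ has a t-structure whose heart is the category of $B$-modules. Hence, for $B$-modules $M$ and $N$, the map $\Ext^n_B(M,N) \to \Ext^n_\Gamma(M,N)$ is bijective for $n \leqslant 1$ and injective for $n = 2$ \cite[Remarque 3.1.17]{bbd}.
\item If $X \in \DD(\Gamma)$ has no cohomology above degree $n$ and $N$ is a left $B$-module, then $H^n(X \Lten_\Gamma N) = H^n(X) \otimes_B N$.
\item The functor $H^0 : \add \Gamma \to \proj B$ is an equivalence, and $K_0(\add \Gamma) \cong K_0(\per \Gamma)$ \cite[Theorems 4.3.2 and 5.3.1]{bondarko}.
\end{enumerate}

\begin{lem}\label{whitehead}
Let $\phi : \Gamma' \to \Gamma$ be a homomorphism of non-positive dg algebras such that $H^0(\phi)$ is an isomorphism. Suppose that $B = H^0(\Gamma)$ is finite-dimensional, and put $T = B/\rad B$. If the restriction map $\Ext^n_\Gamma(T,T) \to \Ext^n_{\Gamma'}(T,T)$ is bijective for all $n$, then $\phi$ is a quasi-isomorphism.
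\end{lem}
\begin{proof}
Since $\rad B$ is nilpotent, (D2) shows that an object $X$ whose cohomology is bounded above vanishes as soon as $X \Lten_\Gamma T = 0$. The same is true for left modules, and over $\Gamma'$.

As $T \cong T^*$, the hypothesis says that $T \Lten_{\Gamma'} T \to T \Lten_\Gamma T$ is a quasi-isomorphism. Applying the first paragraph to the cone of $T \Lten_{\Gamma'} \Gamma \to T$, we see that this map is a quasi-isomorphism. Hence so is its section $T \Lten_{\Gamma'} \phi$, and a second application shows that the cone of $\phi$ is zero.
\end{proof}

\subsection{Deformed preprojective algebras}
For any quiver $Q$ and weight $\lambda \in \Bbbk^{Q_0}$, the \emph{deformed preprojective algebra} of \cite{cbh} is
\[
\Pi^\lambda(Q) \coloneqq \Bbbk\ov{Q}/\langle \rho \rangle, \qquad \rho \coloneqq \sum_{a \in Q_1} [a,\ov{a}] - \sum_{i \in Q_0} \lambda_i e_i,
\]
and $\Pi(Q) \coloneqq \Pi^0(Q)$. Up to isomorphism it does not depend on the orientation of $Q$, and exchanging each $a$ with $\ov{a}$ defines an anti-automorphism. The restriction of $\lambda$ to a subquiver is again written $\lambda$.

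With respect to the filtration by path length, $\grr \Pi^\lambda(Q)$ is a quotient of $\Pi(Q)$. Over any field, $\Pi(Q)$ is finite-dimensional if $Q$ is Dynkin and noetherian if $Q$ is extended Dynkin \cite{bgl,ringel}, so the same holds for $\Pi^\lambda(Q)$ and its corners. In the rest of this subsection, unadorned tensor products are over $\Bbbk Q_0$.

\begin{thm}[{\cite[Theorem 1.1 and \S 2]{cbk}}]\label{cbkthm}
Suppose that no component of $Q$ is Dynkin, and write $\Pi^\lambda = \Pi^\lambda(Q)$.
\begin{enumerate}
\item The natural map $\Pi(Q) \to \grr \Pi^\lambda$ is an isomorphism.
\item The standard complex of bimodules
\[
0 \to \Pi^\lambda \otimes \Pi^\lambda \to \Pi^\lambda \otimes \Bbbk\ov{Q}_1 \otimes \Pi^\lambda \to \Pi^\lambda \otimes \Pi^\lambda \to \Pi^\lambda \to 0,
\]
whose first map is obtained by differentiating $\rho$, is exact. In particular, $\Pi^\lambda$ has global dimension at most $2$.
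\item The algebra $\Pi^\lambda$ is $2$-Calabi-Yau. In particular, if $N$ is finite-dimensional and $P \in \proj \Pi^\lambda$, then $\Ext^n(N,P) = 0$ for $n \neq 2$ and $\Ext^2(N,P) \cong \Hom(P,N)^*$.
\end{enumerate}
\end{thm}

Let $\Gamma^\lambda(Q)$ be the dg path algebra obtained from $\Bbbk\ov{Q}$, placed in degree $0$, by adding a loop $s_i$ of degree $-1$ at each vertex, with $ds_i = e_i\rho e_i$ \cite{kellercy}. It is non-positive, and $H^0(\Gamma^\lambda(Q)) = \Pi^\lambda(Q)$. Write $\Gamma = \Gamma^\lambda(Q)$, and let $V$ be the span of the arrows of $\ov{Q}$ and the loops $s_i$. As for any dg path algebra, there is an exact sequence of dg bimodules
\begin{equation}\label{dgres}
0 \to \Gamma \otimes V \otimes \Gamma \to \Gamma \otimes \Gamma \to \Gamma \to 0,
\end{equation}
where the first term carries the induced differential. The cone of the first map is a cofibrant bimodule resolution of $\Gamma$. The next lemma is known; compare \cite[Lemma 9.1]{ky}.

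\begin{lem}\label{formal}
If no component of $Q$ is Dynkin, then $\Gamma^\lambda(Q) \to \Pi^\lambda(Q)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Computing $\Pi^\lambda \Lten_\Gamma \Pi^\lambda$ by means of \eqref{dgres} gives the resolution in Theorem \ref{cbkthm} (2), so this object is just $\Pi^\lambda$. The cone $X$ of $\Gamma \to \Pi^\lambda$ therefore satisfies $X \Lten_\Gamma \Pi^\lambda = 0$, and $X = 0$ by (D2).
\end{proof}

We also recall an observation from \cite[\S 3]{cb}. For $\alpha \in \NN^{Q_0}$, let $\Rep(Q,\alpha)$ be the space of representations of dimension vector $\alpha$, and equip $\fg_\alpha = \bigoplus_i M_{\alpha_i}(\Bbbk)$ with the trace form, which is nondegenerate.

\begin{lem}\label{lifting}
For $x \in \Rep(Q,\alpha)$, the linear map
\[
\Rep(Q^{\mathrm{op}},\alpha) \to \fg_\alpha, \qquad y \mapsto \sum_{a \in Q_1} [x_a,y_{\ov{a}}],
\]
has image $\End(x)^\perp$. In particular, if $\End(x) = \Bbbk$ and $\lambda \cdot \alpha = 0$, then $x$ extends to a $\Pi^\lambda(Q)$-module.
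\end{lem}
\begin{proof}
We have $\tr(z\sum_a [x_a,y_{\ov{a}}]) = \sum_a \tr([z,x_a]y_{\ov{a}})$ for $z \in \fg_\alpha$, so the orthogonal complement of the image is $\End(x)$.
\end{proof}

\subsection{Restriction to the Dynkin components}\label{setup}
Let $Q$, $J$, $e$, $\lambda$ and $\Delta$ be as in Theorem \ref{introthm}, and abbreviate $\Pi^\lambda = \Pi^\lambda(Q)$ and $\OO = \OO^\lambda_J(Q)$. Deleting $J$ from $Q$ leaves a quiver $\Delta \sqcup \Delta'$, where no component of $\Delta'$ is Dynkin. Set
\[
g \coloneqq e + \sum_{i \in \Delta_0} e_i, \qquad \Lambda \coloneqq g\Pi^\lambda g, \qquad B \coloneqq \Pi^\lambda(\Delta).
\]
Then $\OO = e\Lambda e$, and $B = \Lambda/\Lambda e\Lambda$ is finite-dimensional. If $Q$ is extended Dynkin then $\Delta'$ is empty and $\Lambda = \Pi^\lambda$. In general, $\Lambda$ inherits the properties of $\Pi^\lambda$ that we need.

\begin{lem}\label{Lambda}\leavevmode
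\begin{enumerate}
\item The right global dimension of $\Lambda$ is at most $2$.
\item Every finite-dimensional $B$-module $N$ has a resolution of length $2$ by modules in $\add g\Pi^\lambda$, and hence one by modules in $\proj \Lambda$. Moreover,
\[
\Hom_\Lambda(N,\Lambda) = \Ext^1_\Lambda(N,\Lambda) = \Ext^2_\Lambda(N,e\Lambda) = 0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\Pi = \Pi(Q)$ and $C = \Pi/\Pi g\Pi = \Pi(\Delta')$. By Theorem \ref{cbkthm} (2), $\Tor_2^\Pi(C,\Bbbk Q_0)$ is the space of elements of $C$ killed on the right by all arrows. This is zero by Theorem \ref{cbkthm} (3) for $\Delta'$. Hence $\Pi g\Pi$ is a graded projective right $\Pi$-module. It is generated by $\Pi g$, so there are homogeneous elements $u_\nu \in \Pi e_{i_\nu}$, with $i_\nu \in J \cup \Delta_0$, which define an isomorphism $\bigoplus_\nu e_{i_\nu}\Pi \to \Pi g\Pi$.

Theorem \ref{cbkthm} (1), applied to both $Q$ and $\Delta'$, shows that $\grr(\Pi^\lambda g\Pi^\lambda) = \Pi g\Pi$. Lifting the $u_\nu$ therefore gives $\bigoplus_\nu e_{i_\nu}\Pi^\lambda \cong \Pi^\lambda g\Pi^\lambda$. Multiplying by $g$, we find that $\Pi^\lambda g$ is a projective $\Lambda$-module. The functor $X \mapsto Xg$ from $\Pi^\lambda$-modules to $\Lambda$-modules is thus exact, essentially surjective and preserves projectives, and the claim follows.

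(2) Tensoring $N$ with the resolution in Theorem \ref{cbkthm} (2) resolves it by finite sums of modules $e_i\Pi^\lambda$, where $i$ belongs to $\Delta$ or is adjacent to it. All such vertices lie in $J \cup \Delta_0$. Multiplication by $g$ is exact and gives an equivalence $\add g\Pi^\lambda \simeq \proj \Lambda$, so $\Ext^n_\Lambda(N,Pg) \cong \Ext^n_{\Pi^\lambda}(N,P)$ for $P \in \add g\Pi^\lambda$. Now use Theorem \ref{cbkthm} (3) and the equality $Ne = 0$.
\end{proof}

The characteristic will enter through the following fact about root systems.

\begin{lem}\label{roots}
The subsystem $\Phi_\lambda$ is parabolic if and only if $\ZZ^{\Delta_0}/\ZZ\Phi_\lambda$ is torsion-free. This holds for every $\lambda$ if and only if the characteristic $p$ of $\Bbbk$ is good for $\Delta$.
\end{lem}
\begin{proof}
By \cite[Chapter VI, \S 1.7, Proposition 24]{bourbaki}, $\Phi_\lambda$ is parabolic if and only if $\Phi_\lambda = \Phi \cap \mathbb{Q}\Phi_\lambda$. If the quotient is torsion-free, then $\Phi \cap \mathbb{Q}\Phi_\lambda = \Phi \cap \ZZ\Phi_\lambda = \Phi_\lambda$. The converse is clear.

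If $p = 0$ then evidently $\Phi_\lambda = \Phi \cap \mathbb{Q}\Phi_\lambda$. If $p$ is a good prime, then the quotient of the root lattice by the span of a closed subsystem has no $p$-torsion \cite[Chapter I, \S 4]{ss}. Each $\alpha \in \Phi \cap \mathbb{Q}\Phi_\lambda$ then satisfies $n\alpha \in \ZZ\Phi_\lambda$ for some $n$ prime to $p$, whence $\alpha \in \Phi_\lambda$. If $p$ is bad, then the highest root of some component has coefficient exactly $p$ at some vertex $i$. For $\lambda = \varepsilon_i$, the lattice $\ZZ\Phi_\lambda = \{\alpha \mid \alpha_i \in p\ZZ\}$ has index $p$.
\end{proof}

\section{The local structure of $\Pi^\lambda(Q)$}\label{localsec}

Until Corollary \ref{morita}, $Q$ is an arbitrary quiver. Let $S_1,\dots,S_m$ be pairwise non-isomorphic finite-dimensional simple $\Pi^\lambda(Q)$-modules with $\End(S_j) = \Bbbk$, and let $\beta^{(j)}$ be their dimension vectors. Taking the trace of $\rho$ on $S_j$ gives
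\begin{equation}\label{tracezero}
\lambda \cdot \beta^{(j)} = 0.
\end{equation}

Choose a basis of $M = \bigoplus_j S_j$ such that each basis element $b$ lies in some $S_je_i$, and write $j(b)$ for the index $j$. Let $\mathsf{M}$ be the algebra of square matrices indexed by this basis. The action on $M$ is a homomorphism $\pi : \Bbbk\ov{Q} \to \mathsf{M}$. By the density theorem, its image consists of all block diagonal matrices, with one block for each $S_j$. Put
\[
\fg = \bigoplus_{i \in Q_0} \pi(e_i)\mathsf{M}\pi(e_i), \qquad \mathcal{R} = \bigoplus_{a \in \ov{Q}_1} \pi(e_{t(a)})\mathsf{M}\pi(e_{h(a)}),
\]
and consider the complex
\begin{equation}\label{complex}
\fg \xrightarrow{d^0} \mathcal{R} \xrightarrow{d^1} \fg, \qquad (d^0z)_a = [z,\pi(a)], \qquad d^1X = \sum_{a \in Q_1} \big([X_a,\pi(\ov{a})] + [\pi(a),X_{\ov{a}}]\big).
\end{equation}
The space $\mathcal{R}$ carries the nondegenerate alternating form $\omega(X,Y) = \sum_{a \in Q_1} \tr(X_aY_{\ov{a}} - X_{\ov{a}}Y_a)$. For $z \in \fg$, let $\tr_j(z) = \sum_{j(b) = j} z_{bb}$. We begin with the well-known self-duality of \eqref{complex}; compare \cite[\S 2]{cbk}.

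\begin{lem}\label{duality}\leavevmode
\begin{enumerate}
\item The functionals $\tr_1,\dots,\tr_m$ form a basis of the annihilator of $\im d^1$ in $\fg^*$.
\item The form $\omega$ induces a nondegenerate form on $\ker d^1/\im d^0$.
\item For $n = 0,1,2$, the space $\Ext^n_{\Gamma^\lambda(Q)}(S_j,S_l)$ has dimension $\delta_{jl}$, $2\delta_{jl} - (\beta^{(j)},\beta^{(l)})$ and $\delta_{jl}$, respectively. It is zero for all other $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Cyclicity of the trace gives $\omega(d^0z,X) = \tr(z\,d^1X)$. Hence $\ker d^1 = (\im d^0)^\perp$, which proves (2). Also $(\im d^1)^\perp = \ker d^0 = \End(M)$ has the projections onto the $S_j$ as a basis, which proves (1). By \eqref{dgres}, the $(j,l)$ block of \eqref{complex} computes the groups in (3). We have just found its outer cohomology groups, and its Euler characteristic is $(\beta^{(j)},\beta^{(l)})$.
\end{proof}

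Let $\ell = \Bbbk f_1 \times \dots \times \Bbbk f_m$. For a finite-dimensional $\ell$-bimodule $W$, write $F = \widehat{T}_\ell(W)$ for the completed tensor algebra and $F_+$ for its ideal of series without constant term. Let $\mathcal{K}(F)$ be the closed linear span of the commutators $[x,y]$ with $x \in f_jF_+f_l$ and $y \in f_lF_+f_j$, for all $j$ and $l$. The quadratic term of an element of $\mathcal{K}(F)$ lies in $W \otimes_\ell W \subseteq W \otimes_\Bbbk W$, and we regard it as an alternating form on $W^*$.

The next lemma is a formal Darboux theorem of the kind used in \cite{vdb}. We include the argument to show that it involves no denominators.

\begin{lem}\label{darboux}
Suppose that $w \in \mathcal{K}(F)$ has nondegenerate quadratic term. Then there are a quiver $Q'$ and an isomorphism of topological $\ell$-algebras from $F$ to the completed path algebra of $\ov{Q'}$ which sends $w$ to $\sum_{a \in Q'_1} [a,\ov{a}]$.
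\end{lem}
\begin{proof}
The quadratic term $w_2$ pairs $(f_jWf_l)^*$ perfectly with $(f_lWf_j)^*$. Choosing dual bases when $j < l$, and symplectic bases when $j = l$, identifies $F$ with the completed path algebra of a double $\ov{Q'}$ in such a way that $w_2 = \sum_a [a,\ov{a}]$.

Suppose that the lowest term $w_n$ of $w - w_2$ has degree $n \geqslant 3$. The identity $[xy,z] = [x,yz] + [y,zx]$ lets us write
\[
w_n = \sum_{a \in Q'_1} \big([a,v_a] + [\ov{a},v_{\ov{a}}]\big),
\]
where $v_a$ and $v_{\ov{a}}$ have degree $n-1$ and are parallel to $\ov{a}$ and $a$, respectively. The automorphism
\[
a \mapsto a + v_{\ov{a}}, \qquad \ov{a} \mapsto \ov{a} - v_a
\]
preserves $\mathcal{K}(F)$. Modulo terms of degree greater than $n$, it sends $w_2$ to $w_2 - w_n$, and so sends $w$ to $w_2$. Since it changes the arrows only in degree $n-1$, the composites of the successive automorphisms obtained in this way converge to an automorphism taking $w$ to $w_2$.
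\end{proof}

\begin{thm}\label{local}
Let $\mathfrak{m}$ be the annihilator of $M$ in $\Pi^\lambda(Q)$, and let $\widehat{\Pi}^\lambda = \varprojlim \Pi^\lambda(Q)/\mathfrak{m}^n$. There is a quiver $Q'$ with vertices $1,\dots,m$, whose double has $2\delta_{jl} - (\beta^{(j)},\beta^{(l)})$ arrows from $j$ to $l$, such that $\widehat{\Pi}^\lambda$ is Morita equivalent to the completion of $\Pi(Q')$ at its arrow ideal. The equivalence sends $S_j$ to the simple module at vertex $j$.
\end{thm}
\begin{proof}
Write $A = \Bbbk\ov{Q}$, $\fn = \ker \pi$ and $\widehat{A} = \varprojlim A/\fn^n$. The algebras $A/\fn^n$ are finite-dimensional, and $\widehat{\Pi}^\lambda$ is the quotient of $\widehat{A}$ by the closed ideal generated by $\rho$.

\emph{Step 1: coordinates on $\widehat{A}$.} This step is the tubular neighbourhood theorem of Cuntz and Quillen \cite{cq}. As $A/\fn$ is separable, it lifts to a subalgebra $E$ of $\widehat{A}$. If $e_i' \in E$ is the lift of $\pi(e_i)$, then the unit $\sum_i e_ie_i'$ conjugates each $e_i'$ to $e_i$, so we may assume that $e_i \in E$. Lifting the $E$-bimodule $\fn/\fn^2$ gives a homomorphism $\widehat{T}_E(\fn/\fn^2) \to \widehat{A}$. Because $A$ is hereditary, $\fn^n$ is the $n$th tensor power of $\fn$ over $A$, so $\fn^n/\fn^{n+1}$ is the $n$th tensor power of $\fn/\fn^2$ over $E$. Our homomorphism is therefore an isomorphism.

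Let $u_{bc}$, for $j(b) = j(c)$, be the matrix units of $E$. Pick one basis element $b_j$ in each $S_j$, and set $f_j = u_{b_jb_j}$ and $f = \sum_j f_j$. Then $f$ is a full idempotent of $E$, and
\[
F \coloneqq f\widehat{A}f = \widehat{T}_\ell(W), \qquad W \coloneqq f(\fn/\fn^2)f.
\]
Each $x \in \widehat{A}$ has matrix entries
\[
x_{bc} \coloneqq u_{b_{j(b)}b}\, x\, u_{cb_{j(c)}} \in f_{j(b)}Ff_{j(c)},
\]
which satisfy $(xy)_{bd} = \sum_c x_{bc}y_{cd}$. The constant term of $x_{bc}$ is $\pi(x)_{bc}f_{j(b)}$. The algebra $\widehat{\Pi}^\lambda$ is Morita equivalent to $f\widehat{\Pi}^\lambda f$, which is the quotient of $F$ by the closed ideal generated by the entries $\rho_{bc} \in F_+$.

Since $\rho$ commutes with every $e_i$, the entry $\rho_{bc}$ vanishes unless $b$ and $c$ lie over the same vertex of $Q$. Such pairs $(b,c)$ index the coordinate functions on $\fg$. Sending these functions to the $\rho_{bc}$ defines a map of $\ell$-bimodules $\sigma : \fg^* \to F_+$. Let $\sigma_1 : \fg^* \to W$ be its linear term.

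\emph{Step 2: the linear terms of the relations.} Extend each $\xi \in W^*$ to $F$ by applying it to the linear term. Then $\partial_\xi(x) \coloneqq (\xi(x_{bc}))_{b,c}$ defines a derivation from $A/\fn^2 = E \oplus \fn/\fn^2$ to $\mathsf{M}$ which vanishes on $E$. Such derivations are the same as $E$-bimodule maps $\fn/\fn^2 \to \mathsf{M}$, so each arises from a unique $\xi$. Put $X_\xi = (\partial_\xi(a))_a \in \mathcal{R}$. We claim that $\xi \mapsto X_\xi$ induces an isomorphism
\begin{equation}\label{tangent}
W^* \cong \mathcal{R}/\im d^0.
\end{equation}
Indeed, evaluation on arrows identifies $\mathcal{R}$ with the derivations $A \to \mathsf{M}$ which kill the $e_i$, and $\im d^0$ with the inner ones among them. All of these derivations kill $\fn^2$. Since $E$ is separable, each can be made to vanish on $E$ by subtracting an inner derivation. An inner derivation vanishing on $E$ is zero, because $\pi(E) = \pi(A)$. This proves the claim.

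The Leibniz rule gives $\partial_\xi(\rho) = d^1X_\xi$. Thus \eqref{tangent} identifies the transpose of $\sigma_1$ with the map $\mathcal{R}/\im d^0 \to \fg$ induced by $d^1$. Using Lemma \ref{duality} (1), we obtain
\begin{equation}\label{kercoker}
\ker \sigma_1 = \bigoplus_j \Bbbk\tr_j, \qquad (\coker \sigma_1)^* \cong \ker d^1/\im d^0.
\end{equation}

\emph{Step 3: elimination.} Choose $\ell$-bimodule decompositions $\fg^* = \ker \sigma_1 \oplus Y$ and $W = \sigma_1(Y) \oplus W'$. The homomorphism $\widehat{T}_\ell(Y \oplus W') \to F$ given by $\sigma$ on $Y$ and by the inclusion on $W'$ is bijective on linear terms, so it is an isomorphism. The quotient $F'$ of $F$ by the closed ideal generated by $\sigma(Y)$ is therefore $\widehat{T}_\ell(W')$, and on linear terms $F \to F'$ is the projection $W \to \coker \sigma_1 \cong W'$.

The remaining relations are $\sigma(\tr_j) = f_jwf_j$, where $w = \sum_b \rho_{bb}$. Hence $f\widehat{\Pi}^\lambda f$ is the quotient of $F'$ by the closed ideal generated by the image $w'$ of $w$.

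\emph{Step 4: the trace of the relation.} Expanding the products of matrices gives
\[
w = \sum_{a \in Q_1}\sum_{b,c}\, [a_{bc},\ov{a}_{cb}] - \sum_j (\lambda \cdot \beta^{(j)})f_j,
\]
and the last sum is zero by \eqref{tracezero}. The entries $a_{bc}$ and $\ov{a}_{cb}$ can have constant terms only if $j(b) = j(c)$. In that case both lie in $f_{j(b)}Ff_{j(b)}$, in which constants are central, so the constant terms do not affect the commutator. Therefore $w \in \mathcal{K}(F)$, and so $w' \in \mathcal{K}(F')$.

The value of the quadratic term of $w'$ on $\xi,\eta \in (\coker \sigma_1)^*$ is
\[
\sum_{a \in Q_1}\sum_{b,c} \big(\xi(a_{bc})\eta(\ov{a}_{cb}) - \xi(\ov{a}_{cb})\eta(a_{bc})\big) = \omega(X_\xi,X_\eta).
\]
This form is nondegenerate by \eqref{kercoker} and Lemma \ref{duality} (2). Lemma \ref{darboux} now identifies $f\widehat{\Pi}^\lambda f$ with a completed preprojective algebra, with the $f_j$ as vertex idempotents. Since \eqref{kercoker} respects blocks, Lemma \ref{duality} (3) gives the number of arrows.
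\end{proof}

We return to the notation of Section \ref{setup}. The first part of the next result is known, see \cite[Theorem 1.2]{cb} and \cite{cbk}, but it has a short proof.

\begin{cor}\label{morita}\leavevmode
\begin{enumerate}
\item The algebra $B = \Pi^\lambda(\Delta)$ has exactly one simple module $S_\beta$ of each dimension vector $\beta \in I_\lambda$, and no others. These satisfy $\End(S_\beta) = \Bbbk$.
\item There is a Morita equivalence between $B$ and $\Pi(Q_\lambda)$ which sends $S_\beta$ to the simple module at vertex $\beta$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Gabriel's theorem, each positive root is the dimension vector of a representation of $\Delta$ with endomorphism ring $\Bbbk$. By Lemma \ref{lifting}, each positive root in $\Phi_\lambda$ is thus the dimension vector of a $B$-module.

Suppose first that $\Bbbk$ is algebraically closed, and let $\beta^{(1)},\dots,\beta^{(m)}$ be the dimension vectors of the simple $B$-modules. Lemma \ref{duality} (3) gives $(\beta^{(j)},\beta^{(l)}) \leqslant 2\delta_{jl}$. The form is even and positive definite, so the $\beta^{(j)}$ are positive roots, and they lie in $\Phi_\lambda$ by \eqref{tracezero}. Being positive vectors with pairwise non-positive products, they are linearly independent. Taking composition factors shows that each positive root in $\Phi_\lambda$ is a sum of them, so they form the base $I_\lambda$.

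In general, choose a $B$-module $S_\beta$ of dimension vector $\beta$ for each $\beta \in I_\lambda$. By the previous paragraph, these give a complete list of simple modules after extending scalars to $\ov{\Bbbk}$. Hence they are absolutely simple, and every simple $B$-module receives a nonzero map from one of them.

(2) Apply Theorem \ref{local} to $\Delta$ and all of the $S_\beta$. The quiver $Q'$ is an orientation of the Dynkin diagram of $\Phi_\lambda$. The radical of $B$ and the arrow ideal of $\Pi(Q')$ are nilpotent, so neither completion has any effect.
\end{proof}

\section{The singularity category of $\OO^\lambda_J(Q)$ up to direct summands}\label{trisec}

We keep the notation of Section \ref{setup}. Following \cite{crawford}, we call $V_i = e_i\Pi^\lambda e$, for $i \in \Delta_0$, a \emph{vertex module}. We first extend some results of \cite[Section 3]{crawford} to our setting.

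\begin{lem}\label{vertexmodules}\leavevmode
\begin{enumerate}
\item The $\OO$-module $\Lambda e$ is finitely generated, and $\End_\OO(\Lambda e) = \Lambda$. Thus $P \mapsto Pe$ is an equivalence $\proj \Lambda \simeq \add \Lambda e$.
\item If the kernel of a morphism in $\add \Lambda e$ is finitely generated, then it lies in $\add \Lambda e$.
\item Each $X \in \add \Lambda e$ has a resolution by finitely generated projective $\OO$-modules, and $\Ext^n_\OO(X,\OO) = 0$ for $n \geqslant 1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{Lambda} (2), $B$ is a finitely presented $\Lambda$-module. So the right ideal $\Lambda e\Lambda$ is generated by finitely many elements of $\Lambda e$, and these generate $\Lambda e$ over $\OO$.

The map of right $\Lambda$-modules $\Lambda \to \End_\OO(\Lambda e)$ becomes bijective on multiplying by $e$, so its kernel and cokernel are $B$-modules. Every $B$-module $N$ has a finite filtration with semisimple factors, so $\Hom_\Lambda(N,\Lambda) = \Ext^1_\Lambda(N,\Lambda) = 0$ by Lemma \ref{Lambda} (2). The map is therefore split injective. Its cokernel is zero, because $\Hom_\Lambda(N,\End_\OO(\Lambda e)) = \Hom_\OO(Ne,\Lambda e) = 0$ for every $B$-module $N$.

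(2) By (1) and Lemma \ref{Lambda} (1), the kernel is $Pe$ for a projective $\Lambda$-module $P$. It is thus a summand of a direct sum of copies of $\Lambda e$, and if it is finitely generated then finitely many copies suffice.

(3) Write $X = Pe$ with $P \in \proj \Lambda$. A surjection $\OO^n \to X$ gives an exact sequence
\[
0 \to P' \to (e\Lambda)^n \to P \to N \to 0
\]
in which $N$ is a finite-dimensional $B$-module. Lemma \ref{Lambda} (2) and Schanuel's lemma show that $P' \in \proj \Lambda$. Hence $X$ has a syzygy $P'e$ in $\add \Lambda e$, and (1) gives $\Ext^1_\OO(X,\OO) \cong \Ext^2_\Lambda(N,e\Lambda) = 0$. Both claims follow by iteration.
\end{proof}

\begin{cor}\label{kleinian}
If $Q'$ is Dynkin, then $\Dsg(R_{Q'}) \simeq \proj \Pi(Q')$ as $\Bbbk$-linear categories. In particular, $\Dsg(R_{Q'})$ is Krull-Schmidt, and the vertex modules represent its isomorphism classes of indecomposable objects.
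\end{cor}
\begin{proof}
Take $Q = \widetilde{Q'}$, $J = \{0\}$ and $\lambda = 0$, so that $\OO = R_{Q'}$ is noetherian. By Lemma \ref{vertexmodules}, second syzygies of finitely generated modules lie in $\add \Lambda e$, and $\OO$ has injective dimension at most $2$. The latter holds on both sides since $\OO \cong \OO^{\mathrm{op}}$, so $\OO$ is Gorenstein. By \cite{buch}, $\Dsg(\OO)$ is the stable category of maximal Cohen-Macaulay modules, and these modules are second syzygies. They are therefore exactly the objects of $\add \Lambda e$.

The stable endomorphism ring of $\Lambda e$ is $\Lambda/\Lambda e\Lambda = \Pi(Q')$. So $\underline{\Hom}_\OO(\Lambda e,-)$ is a fully faithful functor $\Dsg(\OO) \to \proj \Pi(Q')$. It sends the $V_i$ to the indecomposable projectives $e_i\Pi(Q')$, and is thus an equivalence.
\end{proof}

The next two results follow the strategy of Kalck and Yang \cite{ky}. We give proofs since $\Lambda$ need not be noetherian, and since we must keep track of direct summands. Write $S = \bigoplus_{\beta \in I_\lambda} S_\beta$.

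\begin{lem}\label{quotient}
Multiplication by $e$ induces a triangle equivalence $\per \Lambda/\thick(e\Lambda \oplus S) \simeq \Dsg(\OO)$.
\end{lem}
\begin{proof}
By Lemma \ref{vertexmodules}, we have $\per \Lambda \simeq \Kb(\add \Lambda e)$, and the natural functor from this category to $\DD(\OO)$ takes values in $\Kmb(\proj \OO)$. Its kernel consists of the perfect complexes whose cohomology groups are $B$-modules. The top cohomology group of such a complex is finitely generated, hence finite-dimensional, hence perfect. Removing these groups one at a time shows that the kernel is $\thick S$. It suffices to prove that
\[
\per \Lambda/\thick S \to \Kmb(\proj \OO)
\]
is an equivalence, for we can then factor out $\thick e\Lambda$ and $\thick \OO$.

Let $Y \in \Kmb(\proj \OO)$. For large $n$, the map from $Y$ to its canonical truncation $Y_n = \tau_{\geqslant -n}Y$ is a quasi-isomorphism, and the leftmost term of $Y_n$ is the kernel of a differential of $Y$. This term is finitely generated, so $Y_n \in \Kb(\add \Lambda e)$ by Lemma \ref{vertexmodules} (2). This gives essential surjectivity.

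Now let $X,X' \in \Kb(\add \Lambda e)$, and choose a quasi-isomorphism $Y \to X$ with $Y$ as above. For large $n$ it factors through a quasi-isomorphism $Y_n \to X$, which is invertible modulo $\thick S$. For degree reasons, and again for large $n$,
\[
\Hom_{\mathcal{K}(\OO)}(Y_n,X') = \Hom_{\mathcal{K}(\OO)}(Y,X') = \Hom_{\DD(\OO)}(X,X'),
\]
where $\mathcal{K}(\OO)$ is the homotopy category. Hence the functor is full. It is also faithful, since a chain map $X \to X'$ which vanishes in $\DD(\OO)$ becomes null-homotopic on $Y_n$.
\end{proof}

For the rest of the paper, put $\Gamma = \Gamma^\lambda(\Delta)$.

\begin{prop}\label{dgmodel}
There is a fully faithful triangle functor $\per \Lambda/\thick e\Lambda \to \per \Gamma$ which sends $e_i\Lambda$ to $e_i\Gamma$ for $i \in \Delta_0$. Its essential image $\mathcal{A}$ is dense and contains $\Dfd(\Gamma)$. It induces a triangle equivalence
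\[
\Dsg(\OO) \simeq \mathcal{A}/\Dfd(\Gamma)
\]
onto a dense subcategory of $\per \Gamma/\Dfd(\Gamma)$, under which $V_i$ corresponds to $e_i\Gamma$.
\end{prop}
\begin{proof}
Let $\widetilde{\Gamma} = \Gamma^\lambda(Q)$, $\mathcal{I} = \widetilde{\Gamma}e\widetilde{\Gamma}$ and $\ov{\Gamma} = \widetilde{\Gamma}/\mathcal{I} = \Gamma \times \Gamma^\lambda(\Delta')$. Each path which meets $J$ has a unique initial segment $u$ which meets $J$ only at its head. Thus $\mathcal{I} = \bigoplus_u u\widetilde{\Gamma}$ as a graded right module. The summands with $\deg u \geqslant -n$, for $n = 0,1,\dots$, define an exhaustive filtration by dg submodules, whose factors are direct sums of shifts of the $e_j\widetilde{\Gamma}$ with $j \in J$. So $\mathcal{I}$ belongs to the localising subcategory $\mathcal{L}$ of $\DD(\widetilde{\Gamma})$ generated by $e\widetilde{\Gamma}$.

The functor $L = - \Lten_{\widetilde{\Gamma}} \ov{\Gamma}$ kills $\mathcal{L}$. Hence $L\ov{\Gamma} \cong \ov{\Gamma}$, which means that its right adjoint, the restriction functor, is fully faithful. If $LX = 0$, then $X \cong X \Lten_{\widetilde{\Gamma}} \mathcal{I} \in \mathcal{L}$. Thus $L$ induces an equivalence $\DD(\widetilde{\Gamma})/\mathcal{L} \simeq \DD(\ov{\Gamma})$. As $\mathcal{L}$ is generated by a compact object, Neeman's localisation theorem \cite[Theorem 2.1]{neeman} shows that $\per \widetilde{\Gamma}/\thick e\widetilde{\Gamma} \to \per \ov{\Gamma}$ is fully faithful.

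By Lemma \ref{formal}, we may identify $\per \Lambda$ with $\thick g\Pi^\lambda \simeq \thick g\widetilde{\Gamma}$. Since $L(g\widetilde{\Gamma}) = \Gamma$, restricting $L$ gives the required functor, and its image is dense. By Lemma \ref{Lambda} (2), our identification sends $S_\beta$ to $S_\beta$. This module is restricted from $\ov{\Gamma}$, so $LS_\beta \cong S_\beta$. Every object of $\Dfd(\Gamma)$ is an iterated extension of shifts of the $S_\beta$, so $\Dfd(\Gamma)$ is the thick subcategory of $\mathcal{A}$ generated by $S$. The remaining claims now follow from Lemma \ref{quotient}.
\end{proof}

It remains to lift Corollary \ref{morita} from $B = H^0(\Gamma)$ to $\Gamma$. Using (D3), let $P_\beta \in \add \Gamma$ be the object for which $H^0(P_\beta)$ is the projective cover of $S_\beta$. Since $\dim S_\beta e_i = \beta_i$, we have
\begin{equation}\label{decomp}
e_i\Gamma \cong \bigoplus_{\beta \in I_\lambda} P_\beta^{\beta_i} \qquad (i \in \Delta_0).
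\end{equation}

\begin{prop}\label{dgmorita}
Let $\Gamma' = \Gamma^0(Q_\lambda)$. There is a triangle equivalence $\DD(\Gamma) \simeq \DD(\Gamma')$ which sends $P_\beta$ to $e_\beta\Gamma'$ and $S_\beta$ to the simple module $T_\beta$ at vertex $\beta$.
\end{prop}
\begin{proof}
Choose cofibrant representatives of the $P_\beta$. Their sum $P$ is a compact generator of $\DD(\Gamma)$ with no self-extensions of positive degree. Let $G$ be the truncation $\tau_{\leqslant 0}$ of its dg endomorphism algebra, and let $f_\beta \in G$ be the projection onto $P_\beta$. By \cite{kellerdg}, $\mathbf{R}\!\Hom_\Gamma(P,-)$ is an equivalence $\DD(\Gamma) \simeq \DD(G)$. Corollary \ref{morita} gives an isomorphism $\Pi(Q_\lambda) \cong H^0(G)$ sending $e_\beta$ to $f_\beta$, and the equivalence sends $P_\beta$ to $f_\beta G$ and $S_\beta$ to $T_\beta$. It is therefore enough to lift this isomorphism to a quasi-isomorphism $\phi : \Gamma' \to G$ with $\phi(e_\beta) = f_\beta$.

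Define $\phi$ on the arrows of $\ov{Q_\lambda}$ by choosing lifts to the appropriate spaces $f_\beta G^0f_\gamma$. Then $\phi(ds_\beta)$ is a boundary, so we can choose $\phi(s_\beta) \in f_\beta G^{-1}f_\beta$ with $d\phi(s_\beta) = \phi(ds_\beta)$. Any such choices define a dg homomorphism. We claim that, for suitable choices, the maps
\[
\phi^* : \Ext^n_G(T_\beta,T_\gamma) \to \Ext^n_{\Gamma'}(T_\beta,T_\gamma)
\]
are all bijective; Lemma \ref{whitehead} will then finish the proof. For $n \leqslant 1$, this follows from (D1). For $n \geqslant 2$, apply Lemma \ref{duality} (3) to $\Gamma$ and to $\Gamma'$. Both sides vanish unless $n = 2$ and $\beta = \gamma$, when both are one-dimensional. So we only have to make $\phi^*$ nonzero in this case.

Suppose that $\beta$ is not an isolated vertex of $Q_\lambda$. The preprojective relation at $\beta$ is then a nonzero quadratic, and hence minimal, relation, so $\Ext^2_{\Pi(Q_\lambda)}(T_\beta,T_\beta) \neq 0$. By (D1), this space injects into $\Ext^2_{\Gamma'}(T_\beta,T_\beta)$. The injection factors through $\phi^*$, which is thus nonzero for all choices.

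Suppose instead that $\beta$ is isolated. Then $\Bbbk f_\beta$ is a block of $H^0(G)$, and $H^0(f_\beta G) = T_\beta$. The triangle $\tau_{<0}(f_\beta G) \to f_\beta G \to T_\beta$ gives
\[
\Ext^2_G(T_\beta,T_\beta) \cong \Ext^1_G(\tau_{<0}(f_\beta G),T_\beta) \cong \big(f_\beta H^{-1}(G)f_\beta\big)^*,
\]
so $f_\beta H^{-1}(G)f_\beta$ is one-dimensional. The same formula holds for $\Gamma'$, and identifies $\phi^*$ with the transpose of the map induced by $H^{-1}(\phi)$. As $ds_\beta = 0$, we are free to take $\phi(s_\beta)$ to be a cycle whose class spans $f_\beta H^{-1}(G)f_\beta$. With this choice $\phi^*$ is nonzero.
\end{proof}

For $\beta \in I_\lambda$, let $U_\beta \in \bigoplus_i \Dsg(R_{Q^{(i)}})$ be the vertex module at $\beta$.

\begin{thm}\label{embedding}
There is a fully faithful triangle functor $\Psi : \Dsg(\OO^\lambda_J(Q)) \to \bigoplus_{i=1}^r \Dsg(R_{Q^{(i)}})$ with dense image, such that
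\[
\Psi(V_j) \cong \bigoplus_{\beta \in I_\lambda} U_\beta^{\beta_j} \qquad (j \in \Delta_0).
\]
In particular, the target of $\Psi$ is the idempotent completion of its source.
\end{thm}
\begin{proof}
Apply Proposition \ref{dgmodel} to the extended Dynkin quiver of $Q^{(i)}$, with $J = \{0\}$ and weight zero. This embeds $\Dsg(R_{Q^{(i)}})$ densely in $\per \Gamma^0(Q^{(i)})/\Dfd(\Gamma^0(Q^{(i)}))$. Idempotents split in the former category by Corollary \ref{kleinian}, so the embedding is an equivalence. Since $\Gamma' = \prod_i \Gamma^0(Q^{(i)})$, Proposition \ref{dgmorita} now gives triangle equivalences
\begin{equation}\label{cluster}
\per \Gamma/\Dfd(\Gamma) \simeq \per \Gamma'/\Dfd(\Gamma') \simeq \bigoplus_{i=1}^r \Dsg(R_{Q^{(i)}})
\end{equation}
which send $P_\beta$ to $U_\beta$. Define $\Psi$ by composing \eqref{cluster} with the embedding of $\Dsg(\OO)$ in Proposition \ref{dgmodel}. The formula for $\Psi(V_j)$ is \eqref{decomp}.
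\end{proof}

\section{The objects of the singularity category of $\OO^\lambda_J(Q)$}\label{imagesec}

To complete the proof of Theorem \ref{introthm}, we must identify the image of $\Psi$. Define
\[
H \coloneqq \{(\theta \cdot \beta)_{\beta \in I_\lambda} \mid \theta \in \ZZ^{\Delta_0}\} \subseteq \ZZ^{I_\lambda}.
\]
Since $I_\lambda$ is a basis of $\ZZ\Phi_\lambda$, we have $H = \ZZ^{I_\lambda}$ if and only if $\ZZ^{\Delta_0}/\ZZ\Phi_\lambda$ is torsion-free.

\begin{prop}\label{ranks}
If $P \in \proj \Pi^\lambda$, then $(\dim \Hom_{\Pi^\lambda}(P,S_\beta))_{\beta \in I_\lambda} \in H$.
\end{prop}
\begin{proof}
In characteristic zero, $H = \ZZ^{I_\lambda}$ by Lemma \ref{roots}. There is also nothing to prove if $Q$ has only one vertex, since $\Delta$ is then empty.

Suppose that $Q$ is extended Dynkin. Then $\grr \Pi^\lambda = \Pi(Q)$ is noetherian of finite global dimension, with semisimple degree zero part $\Bbbk Q_0$. Under these hypotheses, Quillen's theorem on filtered rings \cite[\S 6, Theorem 7]{quillen} says that $K_0(\Bbbk Q_0) \to K_0(\Pi^\lambda)$ is an isomorphism. We may therefore assume that $P = e_i\Pi^\lambda$, and take $\theta = \varepsilon_i$ if $i \in \Delta_0$ and $\theta = 0$ otherwise.

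The remaining case is Proposition \ref{wildranks}.
\end{proof}

\begin{thm}\label{image}
For $m \in \NN^{I_\lambda}$, the object $\bigoplus_\beta U_\beta^{m_\beta}$ lies in the essential image of $\Psi$ if and only if $m \in H$.
\end{thm}
\begin{proof}
The triangulated subcategory $\mathcal{A}$ of Proposition \ref{dgmodel} contains the thick subcategory $\Dfd(\Gamma)$. So an object of $\per \Gamma$ which becomes isomorphic to an object of $\mathcal{A}$ modulo $\Dfd(\Gamma)$ already belongs to $\mathcal{A}$. By \eqref{cluster}, we must therefore decide when $\bigoplus_\beta P_\beta^{m_\beta} \in \mathcal{A}$.

By (D3), the classes of the $P_\beta$ identify $K_0(\per \Gamma)$ with $\ZZ^{I_\lambda}$. In view of Theorem \ref{thomason}, it suffices to show that the image of $K_0(\mathcal{A})$ is $H$. This image contains $H$ by \eqref{decomp}. It is generated by the classes coming from $\proj \Lambda \simeq \add g\Pi^\lambda$. A module $P \in \add g\Pi^\lambda$ is sent to the object of $\add \Gamma$ whose zeroth cohomology is $P \otimes_{\Pi^\lambda} B$, and $P_\beta$ occurs in this object with multiplicity $\dim \Hom_{\Pi^\lambda}(P,S_\beta)$. Proposition \ref{ranks} thus gives the reverse inclusion.
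\end{proof}

\begin{cor}\label{goodbad}
The following are equivalent:
\begin{enumerate}
\item $\Psi$ is an equivalence;
\item $\Dsg(\OO^\lambda_J(Q))$ is equivalent to some finite direct sum of categories $\Dsg(R_{Q'})$ with $Q'$ Dynkin;
\item $\Dsg(\OO^\lambda_J(Q))$ is Krull-Schmidt;
\item $\Phi_\lambda$ is parabolic.
\end{enumerate}
When they hold, $Q_\lambda$ can be taken to be a full subquiver of $\Delta$. They hold for every $\lambda$ if and only if the characteristic of $\Bbbk$ is good for $\Delta$.
\end{cor}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{kleinian}. Idempotents split in a Krull-Schmidt category \cite[Corollary 4.4]{krause}, so (3) implies (1). By Theorem \ref{image}, (1) is equivalent to $H = \ZZ^{I_\lambda}$. The rest follows from Lemma \ref{roots}.
\end{proof}

In the following examples, $Q$ is extended Dynkin and $J = \{0\}$, so $\OO$ is one of the deformations of Crawley-Boevey and Holland. The value of $\lambda_0$ is arbitrary.

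\begin{example}
Let $\Bbbk$ have characteristic $p$, let $i$ be a vertex at which the highest root of $\Delta$ has coefficient $p$, and let $\lambda$ restrict to $\varepsilon_i$ on $\Delta$. Then $\Phi_\lambda$ is the Borel-de Siebenthal subsystem, whose diagram is obtained by deleting $i$ from the \emph{extended} diagram, and $H$ has index $p$. For $\Delta = \mathbb{E}_8$ this produces $\mathbb{D}_8$ and $\mathbb{E}_7 \sqcup \mathbb{A}_1$ when $p = 2$, $\mathbb{A}_8$ and $\mathbb{E}_6 \sqcup \mathbb{A}_2$ when $p = 3$, and $\mathbb{A}_4 \sqcup \mathbb{A}_4$ when $p = 5$. None of these is a full subgraph of $\mathbb{E}_8$.

The smallest case is $\Delta = \mathbb{D}_4$ with $p = 2$, where $i = 2$ is the central vertex. Here $I_\lambda$ consists of the four orthogonal roots $\varepsilon_1$, $\varepsilon_3$, $\varepsilon_4$ and $\eta = \varepsilon_1 + 2\varepsilon_2 + \varepsilon_3 + \varepsilon_4$. So $\Dsg(\OO)$ is the subcategory of $\Dsg(R_{\mathbb{A}_1})^{\oplus 4}$ consisting of the objects with an even number of indecomposable summands. It has ten indecomposable objects, among them $V_1 = U_{\varepsilon_1} \oplus U_\eta$, $V_2 = U_\eta^2$ and $X = U_{\varepsilon_1}^2$. The isomorphism $V_1 \oplus V_1 \cong V_2 \oplus X$ shows that decompositions into indecomposables are not unique.
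\end{example}

\begin{example}\label{hamming}
Let $\Delta = \mathbb{E}_8$, and let $\Bbbk$ be a field of characteristic $2$ with at least $16$ elements. Let $\mathcal{H} \subseteq \mathbb{F}_2^8$ be the extended Hamming code, which is self-dual and consists of the zero word, fourteen words of weight $4$ and one of weight $8$. By a standard construction \cite{cs}, there are orthogonal positive roots $\beta^{(1)},\dots,\beta^{(8)}$ such that the root lattice is
\[
\Big\{ \tfrac{1}{2}\sum_j c_j\beta^{(j)} \;\Big|\; c \in \ZZ^8,\ (c \bmod 2) \in \mathcal{H} \Big\}.
\]
Define $\lambda$ on this lattice by composing $c \mapsto c \bmod 2$ with an embedding of $\mathcal{H} \cong \mathbb{F}_2^4$ in the additive group of $\Bbbk$. Then $I_\lambda = \{\beta^{(1)},\dots,\beta^{(8)}\}$, and $m \in H$ exactly when $c \cdot m$ is even for all $c$ as above. Therefore
\[
\Dsg(\OO) \simeq \Big\{ \bigoplus_j U_{\beta^{(j)}}^{m_j} \;\Big|\; (m \bmod 2) \in \mathcal{H} \Big\} \subseteq \Dsg(R_{\mathbb{A}_1})^{\oplus 8}.
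\]
This category has $22$ indecomposable objects: the eight objects $U_{\beta^{(j)}}^2$, and one for each word of weight $4$. In characteristic zero there are never more than eight.
\end{example}

\appendix

\section{Ranks of projective $\Pi^\lambda(Q)$-modules when $Q$ is wild}

Here we finish the proof of Proposition \ref{ranks}. Assume that $\Bbbk$ has characteristic $p > 0$, and that $Q$ is connected, has more than one vertex, and is neither Dynkin nor extended Dynkin. Fix $P \in \proj \Pi^\lambda$, and write $\chi(N) = \dim \Hom_{\Pi^\lambda}(P,N)$ for a finite-dimensional module $N$. These numbers are unchanged by extension of scalars, so we may assume that $\Bbbk$ is algebraically closed.

For $\alpha \in \NN^{Q_0}$, let $Z_\lambda(\alpha) \subseteq \Rep(\ov{Q},\alpha)$ be the variety of $\Pi^\lambda$-modules, and put $\mathsf{p}(\alpha) = 1 - \frac{1}{2}(\alpha,\alpha)$. We need the following special case of a theorem of Crawley-Boevey, which holds in any characteristic.

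\begin{thm}[{\cite[Theorem 1.2]{cb}}]\label{cbthm}
Let $\alpha$ be a positive root of $Q$ with $\lambda \cdot \alpha = 0$. Suppose that $\mathsf{p}(\alpha) > \sum_{j=1}^s \mathsf{p}(\gamma^{(j)})$ whenever $\alpha$ is the sum of $s \geqslant 2$ nonzero vectors $\gamma^{(j)} \in \NN^{Q_0}$. Then $Z_\lambda(\alpha)$ is nonempty and irreducible, of dimension $\alpha \cdot \alpha + 1 - (\alpha,\alpha)$.
\end{thm}

\begin{lem}\label{divisible}
Suppose that $\lambda \cdot \alpha = 0$, and that $\alpha_i \geqslant 2$ and $(\alpha,\varepsilon_i) \leqslant -4$ for all $i \in Q_0$. Then $Z_\lambda(\alpha)$ is nonempty, and $\gcd_i(\alpha_i)$ divides $\chi(N)$ for every $N \in Z_\lambda(\alpha)$.
\end{lem}
\begin{proof}
The vector $\alpha$ lies in the fundamental region, so it is a root. Let $\gamma$ and $\alpha - \gamma$ be nonzero vectors in $\NN^{Q_0}$, and put $x_i = \gamma_i/\alpha_i$. Expanding both sides verifies Kac's identity
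\[
(\gamma,\alpha - \gamma) = \sum_i (\alpha,\varepsilon_i)\,\alpha_ix_i(1 - x_i) + \frac{1}{2}\sum_{i \neq j} (\varepsilon_i,\varepsilon_j)\,\alpha_i\alpha_j(x_i - x_j)^2,
\]
in which no summand is positive. If $0 < x_i < 1$ for some $i$, then $\alpha_ix_i(1 - x_i) \geqslant \frac{1}{2}$. Otherwise, there are adjacent vertices with $x_i = 0$ and $x_j = 1$. In either case $(\gamma,\alpha - \gamma) \leqslant -2$. For a decomposition as in Theorem \ref{cbthm}, it follows that
\[
\mathsf{p}(\alpha) - \sum_j \mathsf{p}(\gamma^{(j)}) = 1 - s - \frac{1}{2}\sum_j (\gamma^{(j)},\alpha - \gamma^{(j)}) \geqslant 1.
\]
The theorem therefore applies to both $Z_\lambda(\alpha)$ and $Z_0(\alpha)$.

Let $\mathcal{U} \subseteq \Rep(Q,\alpha)$ be the open set on which $\dim \End(x)$ takes its least value $d$. By Lemma \ref{lifting}, the part of $Z_0(\alpha)$ lying over $\mathcal{U}$ has dimension
\[
\dim \Rep(\ov{Q},\alpha) - (\alpha \cdot \alpha - d) = \alpha \cdot \alpha + d - (\alpha,\alpha),
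\]
and so $d = 1$. By the same lemma, the part $Y$ of $Z_\lambda(\alpha)$ lying over $\mathcal{U}$ is a torsor under a vector bundle on $\mathcal{U}$. Hence $Y$ is smooth and irreducible, and $\Pic Y = \Pic \mathcal{U} = 0$.

Writing $P$ as the image of an idempotent matrix shows that the spaces $\Hom(P,N)$ form a vector bundle $\mathcal{V}$ on $Z_\lambda(\alpha)$, equivariant for $\mathrm{GL}(\alpha) = \prod_i \mathrm{GL}(\alpha_i)$. By irreducibility it has constant rank $\chi$. A scalar $c \in \mathrm{GL}(\alpha)$ acts trivially on $Y$ and by $c$ on the fibres of $\mathcal{V}$, so it acts by $c^\chi$ on those of $\det \mathcal{V}$.

After trivialising $\det \mathcal{V}$ on $Y$, the action on it is given by an invertible function on $\mathrm{GL}(\alpha) \times Y$. By Rosenlicht's theorem \cite{rosenlicht}, this is a product of invertible functions on the two factors. It equals $1$ on $\{1\} \times Y$, so it is a character of $\mathrm{GL}(\alpha)$, that is, a product of powers of determinants. Evaluating on scalars gives $\chi \in \sum_i \alpha_i\ZZ$.
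\end{proof}

\begin{prop}\label{wildranks}
There exists $\theta \in \ZZ^{\Delta_0}$ with $\chi(S_\beta) = \theta \cdot \beta$ for all $\beta \in I_\lambda$.
\end{prop}
\begin{proof}
We must extend the homomorphism $\ZZ\Phi_\lambda \to \ZZ$ given on $I_\lambda$ by $\beta \mapsto \chi(S_\beta)$ to $\ZZ^{\Delta_0}$. By the Smith normal form, it suffices to show that, for all integers $q \geqslant 1$ and $c_\beta$,
\[
\sum_\beta c_\beta\beta \in q\ZZ^{\Delta_0} \quad \Longrightarrow \quad \sum_\beta c_\beta\chi(S_\beta) \in q\ZZ.
\]
Adding multiples of $q$, we may assume that each $c_\beta \geqslant 0$. Put $N = \bigoplus_\beta S_\beta^{c_\beta}$.

By our assumptions on $Q$, there is a vector $\gamma$ with positive integer entries such that $(\gamma,\varepsilon_i) < 0$ for all $i$: take a multiple of a rational approximation to the Perron-Frobenius eigenvector of the adjacency matrix of $\ov{Q}$, whose eigenvalue exceeds $2$. Since $\lambda \cdot p\gamma = 0$, both $npq\gamma$ and $npq\gamma + \sum_\beta c_\beta\beta$ satisfy the hypotheses of Lemma \ref{divisible} when $n$ is large. Choose $N' \in Z_\lambda(npq\gamma)$. Then $q$ divides both $\chi(N')$ and $\chi(N \oplus N')$, and hence it divides $\chi(N)$.
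\end{proof}

\end{document}
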